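\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{Hardy potentials and the geometric control condition:\\
observability of waves with boundary and interior poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the operator $-\Delta-\sum_a\lambda_a/|x-a|^2$ on a smooth bounded
domain of $\R^N$, $N\ge2$. The finitely many poles lie on the boundary or in the
interior, and each $\lambda_a$ may reach its critical Hardy value.
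The known boundary observability theorems for the associated wave equation treat
one pole and the multiplier region centred at that pole.
We first prove that the geometric control condition is sufficient, in the same
time as for the Laplacian, if almost no ray issued from a pole reaches a pole
before being observed. Secondly, without this assumption, we prove the multiplier
theorem in the classical time for any number of poles and any centre, provided
that the observed region contains no pole. The main tool is an antilocality
property of the waves diffracted by a pole.

\medskip\noindent\textbf{R\'esum\'e.}
Pour l'\'equation des ondes avec un nombre fini de p\^oles de Hardy, critiques ou
non, situ\'es au bord ou \`a l'int\'erieur, la condition de contr\^ole
g\'eom\'etrique entra\^ine l'observabilit\'e, sous une hypoth\`ese de
non-focalisation. Cette hypoth\`ese est superflue pour les r\'egions de
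multiplicateur qui \'evitent les p\^oles.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}
Un p\^ole en $|x|^{-2}$ diffracte les ondes dans toutes les directions. Nous
montrons que cette diffraction ne peut pas \^etre invisible \`a la fois dans un
c\^one entrant et dans le c\^one sortant qui lui correspond
(Th\'eor\`emes~\ref{anti} et~\ref{diff}). Avec une estimation d'\'energie locale
valable jusqu'\`a la constante critique (Th\'eor\`eme~\ref{loc}), ceci permet de
propager les mesures semi-classiques \`a travers les p\^oles. On en d\'eduit le
r\'esultat principal, le Th\'eor\`eme~\ref{main}, puis la contr\^olabilit\'e
exacte des \'equations des ondes et de Schr\"odinger.

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set with $C^\infty$
boundary $\Gamma$ and outward normal $\nu$. Given a finite set
$P\subset\overline\Omega$ of poles, we put
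\[
A=-\Delta-V,\qquad V(x)=\sum_{a\in P}\frac{\lambda_a}{|x-a|^2}+V_0(x),
\]
where $V_0\in C^\infty(\overline\Omega)$ is real and
$\lambda_a\in\R\setminus\{0\}$. Each pole is in one of two configurations:
\[
\text{\textbf{boundary pole:} } a\in\Gamma,\ \lambda_a\le\frac{N^2}4;\qquad
\text{\textbf{interior pole:} } a\in\Omega,\ \lambda_a\le\frac{(N-2)^2}4 .
\]
These bounds are the optimal constants in the local Hardy inequalities (see
\cite{Fall,FM} for a boundary pole). Nothing is assumed on the shape of $\Gamma$
near a pole.

For $V=0$, waves are observable from any part of $\Gamma$ that satisfies the
geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}, and this
condition is essentially necessary \cite{BG}. For $V=\lambda/|x|^2$,
observability from $\Gamma_0=\{x\cdot\nu\ge0\}$ in time
$T>2R_\Omega=2\max_{\overline\Omega}|x|$ was proved by Vancostenoble and Zuazua
\cite{VZ} when $0\in\Omega$, and by Cazacu \cite{C1,C2} when $0\in\Gamma$. These
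proofs use the multiplier $x\cdot\nabla$, so there can be only one pole and the
observed region is tied to it. Both restrictions are listed as open problems in
\cite[Section~4]{C2}. To our knowledge they have not been lifted since. The later
papers \cite{ESV,JS,Wei} concern a different potential, singular on all of
$\Gamma$.

The obstacle to a microlocal proof is diffraction. A wave that hits a pole is in
general re-emitted in every direction; see Melrose and Wunsch \cite{MW} and Hintz
\cite{Hintz} for cone points, and Duyckaerts \cite{Duy}, who used semiclassical
measures to prove resolvent estimates for several poles in $\R^N$. A direct use
of such propagation results would ask that every broken ray, with arbitrary
changes of direction at the poles, be observed.

Our main result, Theorem~\ref{main}, involves only the ordinary rays of the
Laplacian. It gives observability in the following cases.
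\begin{itemize}
\item[(A)] The geometric control condition holds in time $T$, and almost no ray
issued from a pole reaches a pole unobserved. The second requirement is automatic
for boundary poles of an analytic strictly convex domain. There we obtain the
optimal control time for every open control region avoiding the poles.
\item[(B)] The region is $\{(x-x_0)\cdot\nu>0\}$, it contains no pole, and
$T>2\max|x-x_0|$. For $P=\{0\}$ and $x_0=0$ this contains the observability
theorems of \cite{VZ,C1,C2} for $N\ge2$ and $T>2R_\Omega$.
\item[(C)] The geometric control condition holds, a single ray through each pole
is observed in the past and in the future before meeting a pole again, and $T$ is
larger by an explicit amount.
\end{itemize}
We do not know whether the geometric control condition alone is always sufficient.

The new ingredient is that a pole cannot diffract a wave while staying invisible
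in both an incoming cone and the corresponding outgoing cone. The proof uses
complex angular momenta and Carlson's theorem, as in inverse scattering
\cite{DN}. The word antilocality comes from \cite{SG}. The study of a model
problem at the scale of the wavelength is in the spirit of \cite{Duy,Hintz}.

\section{The energy space and the elliptic results}

\noindent\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\Omega)$,
$d(x)=\operatorname{dist}(x,P)$ and $\gamma=(N-2)/2$. When a pole $a$ is fixed,
$\lambda=\lambda_a$ and $\Omega_\rho=\Omega\cap\{|x-a|<\rho\}$. We set
\begin{align*}
S_a&=\Sp, & \omega^*&=-\omega && \text{if } a\in\Omega,\\
S_a&=\{\omega\in\Sp:\omega\cdot\nu(a)<0\}, &
\omega^*&=-\omega+2(\omega\cdot\nu(a))\nu(a) && \text{if } a\in\Gamma .
\end{align*}
By the laws of optics, a ray that reaches $a$ from the direction $\omega^*$ leaves
it in the direction $\omega$. Note that $\overline{S_a}$ is connected.

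Near an interior pole we use the coordinates $y=x-a$ and put $\cK=\R^N$. Near a
boundary pole, after a rigid motion, $a=0$ and $\Omega=\{x_N>\Theta(x')\}$ with
$\Theta(0)=0$, $\nabla\Theta(0)=0$. We then use $y=(x',x_N-\Theta(x'))$ and put
$\cK=\R^N_+$. These charts preserve volume. With $r=|y|$,
\begin{equation}\label{chart}
A=-\dv(G\nabla)-\lambda r^{-2}-W,\qquad G(0)=I,\qquad |W|+r|\nabla W|\le C/r,
\end{equation}
where $G$ is a smooth symmetric matrix. Finally,
$B[u]=\int_\Omega|\nabla u|^2-V|u|^2$.

The first lemma is a scaled form of Hardy inequalities from \cite{Fall,FM,C2}.

\begin{lemma}[Hardy inequality]\label{hardy}
There are $\kappa,\rho_0,C>0$ such that, for $u\in C_c^\infty(\Omega\setminus P)$
and $0<\rho\le\rho_0$, one has $\|u\|_H^2:=B[u]+\kappa\|u\|^2\ge\|u\|^2$ and
\begin{equation}\label{H}
\int_\Omega\min\Big(1,\frac d\rho\Big)\Big(|\nabla u|^2+\frac{|u|^2}{d^2}\Big)
+\int_{d<\rho}\frac{|u|^2}{d^2\log^2(2\rho/d)}
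\le C\big(\|u\|_H^2+\rho^{-2}\|u\|^2\big).
\end{equation}
The constants are uniform when $V$ is replaced by $sV$, $0\le s\le1$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\cK\cap\{0<r<R\})$ and
$B_0[u]=\int|\nabla_yu|^2-\lambda r^{-2}|u|^2$. The first Dirichlet eigenvalue of
the hemisphere is $N-1$, and $\gamma^2+N-1=N^2/4$. Hence, in both configurations,
the one-dimensional Hardy inequality gives
\[
B_0[u]\ge\iint|\partial_r(r^\gamma u)|^2\,r\,dr\,d\omega
\ge\frac14\int\frac{|u|^2}{r^2\log^2(R/r)} .
\]
In particular $\int|u|^2/r\le CR\,B_0[u]$. With $\chi_1=\sin\sqrt{r/R}$ and
$\chi_2=\cos\sqrt{r/R}$,
\[
B_0[\chi_1u]\le B_0[\chi_1u]+B_0[\chi_2u]=B_0[u]+\int\frac{|u|^2}{4Rr}\le CB_0[u].
\]
Since $\chi_1^2$ is comparable to $r/R$, this yields
$\int r|\nabla u|^2+|u|^2/r\le CR\,B_0[u]$. By \eqref{chart}, $B[u]\ge\frac12B_0[u]$
when $R$ is small.

For general $u$, take a partition $\chi_0^2+\sum_a\chi_a^2=1$ with gradients
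$O(1/\rho)$, where $\chi_a=1$ on $\Omega_\rho$ and $\chi_a=0$ outside
$\Omega_{2\rho}$. Then
\[
B[\chi_0u]+\sum_aB[\chi_au]\le B[u]+C\rho^{-2}\|u\|^2,\qquad
B[\chi_0u]\ge\|\nabla(\chi_0u)\|^2-C\rho^{-2}\|u\|^2 .
\]
The estimates above, applied to $\chi_au$ with $R=4\rho$, give \eqref{H}. The
choice $\rho=\rho_0$ gives $\kappa$.
\end{proof}

Let $H$ be the completion of $C_c^\infty(\Omega\setminus P)$ for $\|\cdot\|_H$, and
realize $A$ as the Friedrichs extension. In the setting of \cite{C1}, $H$ is the
space $H_\lambda$. By \eqref{H} the embedding $H\subset L^2(\Omega)$ is compact, so
$A$ has discrete spectrum. We write $\sqrt A$ only on its positive spectral
subspace. For $\tau\in\R$ and $u\in D(A)$ put
\[
\cN_\tau(u)=\|u\|+(1+|\tau|)^{-1}\|(A-\tau^2)u\|,
\qquad\text{so that}\quad \|u\|_H\le C(1+|\tau|)\,\cN_\tau(u).
\]

\begin{theorem}[Local energy]\label{loc}
For every pole $a$ and all $\tau\in\R$, $\rho>0$, $u\in D(A)$,
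\begin{equation}\label{M}
\int_{\Omega_\rho}|u|^2\le C\rho\,\cN_\tau(u)^2 .
\end{equation}
Moreover, for large $\tau$,
\begin{equation}\label{log}
\int_{d<1/\tau}\frac{|u|^2}{d^2\log^2(2/(\tau d))}\le C\tau\,\cN_\tau(u)^2 .
\end{equation}
Both estimates also hold for the Dirichlet Laplacian $A_0$, with the same points $a$.
\end{theorem}

\begin{proof}
For bounded $\tau$, \eqref{M} follows from \eqref{H}. So let $\tau>0$ be large, let
$u$ be real, and write $\cN=\cN_\tau(u)$, $f=(A-\tau^2)u$.

\emph{Step 1: the range $\rho\ge1/\tau$.} We use a multiplier of Morawetz type, as
in \cite{PV}. Assume for now that $\nabla u,\,u/d\in L^2$. Multiplying $u$ by a
fixed cut-off changes $\cN$ by at most a constant factor, so we may suppose that
$u$ is supported in the chart. Put
\[
b=(\rho^2+r^2)^{-1/2},\qquad X=by,\qquad w=\rho^2b^3,\qquad q=\tfrac12\dv X-w .
\]
The field $X$ is tangent to $\partial\cK$. Integration by parts gives
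\begin{align*}
\int f\,(X\cdot\nabla u+qu)
={}&\int G\nabla u\cdot(\nabla X-wI)\nabla u
-\frac12\int(X\cdot\nabla G)\nabla u\cdot\nabla u\\
&+\int\Big(\tau^2w+wV+\tfrac12X\cdot\nabla V-\tfrac12\dv(G\nabla q)\Big)u^2 .
\end{align*}
To justify this, insert a cut-off vanishing for $r\le\eps$ and equal to $1$ for
$r\ge2\eps$. The extra terms are bounded by
$C_{\rho,\tau}\int_{\eps<r<2\eps}(|\nabla u|^2+u^2/r^2)$, which tends to $0$. For
$A_0$ we have $u\in H^2$, and neither the cut-off nor the condition $u/d\in L^2$
is needed.

The matrix $\nabla X-wI=b^3(r^2I-y\otimes y)$ is nonnegative and has norm at most
$b$. Also
\[
wV+\tfrac12X\cdot\nabla V=-\lambda b^3+O(b/r),\qquad |q|\le Cb,\qquad
|\dv(G\nabla q)|\le C(b^3+b/r).
\]
Therefore
\[
\tau^2\int wu^2\le C\int b^3u^2+C\int rb\Big(|\nabla u|^2+\frac{u^2}{r^2}\Big)
+C\int|f|\,(rb|\nabla u|+b|u|).
\]
Since $rb\le\min(1,\tau r)$ and $b\le\tau$, the last two integrals are
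$O(\tau^2\cN^2)$ by \eqref{H} at the scale $1/\tau$. Let
$m(\rho)=\sup_{R\ge\rho}R^{-1}\int_{r<R}u^2$. A dyadic decomposition gives
$\int b^3u^2\le C\rho^{-2}m(\rho)$, whence
\[
\rho^{-1}\int_{r<\rho}u^2\le C(\tau\rho)^{-2}m(\rho)+C\cN^2 .
\]
Take the supremum over $\rho\ge M/\tau$, with $M$ large and fixed, and absorb the
first term. This proves \eqref{M} for $\rho\ge M/\tau$, and hence for
$\rho\ge1/\tau$.

To remove the extra assumption we approximate by subcritical couplings, as in
\cite{C2}. Let $A^{(s)}=-\Delta-sV$ with $\frac12\le s<1$. Its couplings are
strictly subcritical. The lower bound of Lemma~\ref{hardy}, used with slightly
larger couplings, shows that $u/d$ and $\nabla u$ are in $L^2$ on its form domain.
So the estimate holds for $A^{(s)}$, uniformly in $s$. Given $u\in D(A)$, let
$u_s=(A^{(s)}+\kappa)^{-1}(A+\kappa)u$. The form of $A^{(s)}$ dominates $sB$, so
$u_s$ is bounded in $H$. Any weak limit as $s\to1$ solves the same equation as
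$u$, and thus equals $u$. Hence $u_s\to u$ and $A^{(s)}u_s\to Au$ in $L^2$, and the
estimate passes to the limit.

\emph{Step 2: the range $\rho<1/\tau$.} Let $\chi=1$ for $d\le1/\tau$, $\chi=0$ for
$d\ge2/\tau$, and $|\nabla\chi|\le C\tau$. By Step~1,
\[
B[\chi u]=(Au,\chi^2u)+\int|\nabla\chi|^2u^2
\le C\tau^2\int_{d<2/\tau}u^2+\|f\|\,\|u\|\le C\tau\cN^2 .
\]
Applying \eqref{H} to $\chi u$ at the scale $1/\tau$ gives \eqref{log}. Since
$d^2\log^2(2/(\tau d))\le Cd/\tau$ for $d<1/\tau$, \eqref{log} implies \eqref{M}
for $\rho<1/\tau$.
\end{proof}

Let $\chi\in C_c^\infty(\R)$, $v=e^{-it\sqrt A}u$ and
$\hat v(\tau)=\int\chi(t)e^{i\tau t}v(t)\,dt$. Then
$\hat v(\tau)=\hat\chi(\tau-\sqrt A)u$, where
$\hat\chi(s)=\int\chi(t)e^{ist}dt$ decays rapidly. The spectral theorem gives
\begin{equation}\label{intN}
\int_\R\cN_\tau(\hat v(\tau))^2\,d\tau\le C\|u\|^2 .
\end{equation}
By \eqref{M} and Plancherel's theorem, for every bounded interval $J$,
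\begin{equation}\label{LE}
\int_J\int_{\Omega_\rho}|e^{\pm it\sqrt A}u|^2\,dx\,dt\le C_J\,\rho\,\|u\|^2,
\qquad\text{and likewise for }A_0 .
\end{equation}

The next result concerns the scattering matrix of a pole. Put
$\sigma_\ell=\sqrt{(\ell+\gamma)^2-\lambda}$.

\begin{theorem}[Antilocality]\label{anti}
Let $\lambda\in\R\setminus\{0\}$. Let $g=\sum_\ell g_\ell\in L^2(\Sp)$, where
$g_\ell$ is a spherical harmonic of degree $\ell$ and $g_\ell=0$ whenever
$(\ell+\gamma)^2<\lambda$. If $g$ and
$\tilde g=\sum_\ell e^{i\pi(\sigma_\ell-\ell)}g_\ell$ both vanish on a nonempty
open set $O$, then $g=0$.
\end{theorem}

\begin{proof}
Fix $\phi\in C_c^\infty(O)$. The numbers $b_\ell=\int g_\ell\phi$ decay rapidly. The
operator $\Lambda=(-\Delta_{\Sp}+\gamma^2)^{1/2}$ equals $\ell+\gamma$ on harmonics
of degree $\ell$. By finite speed of propagation on the sphere, the function
\[
k(t)=\int g\,\cos(t\Lambda)\phi=\sum_\ell b_\ell\cos((\ell+\gamma)t)
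\]
vanishes for $|t|<\delta$, for some $\delta\in(0,\pi)$. As $2\gamma$ is an integer,
$k(t+2\pi)=\pm k(t)$, so $k$ also vanishes for $|t-2\pi|<\delta$. Thus
\[
F(z)=\int_0^{2\pi}k(t)e^{-i\gamma t}e^{-iz(t-\pi)}\,dt
\]
is entire and $|F(z)|\le Ce^{(\pi-\delta)|z|}$. Moreover $F(\ell)=(-1)^\ell\pi b_\ell$
for $\ell\ge1$. Define $\tilde F$ from $\tilde g$ in the same way.

On a half-plane $\operatorname{Re}z\ge z_0$, let $\sigma(z)$ be the branch of
$\sqrt{(z+\gamma)^2-\lambda}$ asymptotic to $z$. The function
$m(z)=e^{i\pi(\sigma(z)-z)}$ is holomorphic and bounded there. So $mF-\tilde F$ is
$O(e^{(\pi-\delta)|z|})$ in this half-plane and vanishes at all large integers. By
Carlson's theorem \cite[\S5.8]{Tit}, such a function is zero.

If $F\not\equiv0$, then $m=\tilde F/F$ extends meromorphically to $\mathbb C$. Since
$m'/m=i\pi((z+\gamma)/\sigma-1)$, so does $\sigma$. This is impossible, because
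$\sigma^2=(z+\gamma)^2-\lambda$ has simple zeros. Hence $F\equiv0$, so $b_\ell=0$
for $\ell\ge1$, and then $b_0=k(0)=0$. As $\phi$ is arbitrary, each $g_\ell$ vanishes
on $O$, and thus everywhere by analyticity.
\end{proof}

From now on $r=|x-a|$. Fix $\zeta\in C_c^\infty(1,2)$ with $\int\zeta=1$, and put
$\zeta_\eps(r)=\eps^{-1}\zeta(r/\eps)$. For $\phi\in C_c^\infty(S_a)$ and $\eps$
small (depending on $\phi$), define the outgoing and incoming amplitudes
\[
Q^\pm_\tau(u;\phi,\eps)=\int\zeta_\eps(r)e^{\mp i\tau r}p(r)\,dr,\qquad
p(r)=r^{\frac{N-1}2}\int_{S_a}u(a+r\omega)\phi(\omega)\,d\omega .
\]

\begin{theorem}[Diffraction by a pole]\label{diff}
Let $\tau_n\to+\infty$ and $u_n\in D(A)$ satisfy $\cN_{\tau_n}(u_n)\le1$ and
\[
\liminf_n\ \tau_n\int_{\Omega_{M/\tau_n}}|u_n|^2>0\quad\text{for some }M.
\]
Let $Z^+,Z^-$ be relatively closed subsets of $S_a$. For each sign, assume that
$Q^\pm_{\tau_n}(u_n;\phi,1/j)\to0$ as $n\to\infty$, for all $\phi$ in an $L^2$-dense
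subset of $C_c^\infty(S_a\setminus Z^\pm)$ and all large integers $j$ (depending on
$\phi$). Then
\begin{equation}\label{Z}
|Z^+|>0,\qquad|Z^-|>0,\qquad Z^+\cup(Z^-)^*=S_a ,
\end{equation}
where $|\cdot|$ is the surface measure.
\end{theorem}

\begin{proof}
\emph{Step 1: blow-up.} In the chart put
$U_n(y)=\tau_n^{-(N-1)/2}u_n(y/\tau_n)$. By Theorem~\ref{loc},
\begin{equation}\label{Ub}
\int_{|y|<R}|U_n|^2\le CR,\qquad
\int_{|y|<1/2}\frac{|U_n|^2}{|y|^2\log^2|y|}\le C .
\end{equation}
The right-hand side of the rescaled equation is $O(\tau_n^{-1/2})$ in $L^2$. By
\eqref{chart} and elliptic regularity, a subsequence converges in
$H^1_{\rm loc}(\overline\cK\setminus\{0\})$. By \eqref{Ub} it also converges in
$L^2_{\rm loc}(\overline\cK)$. The limit $U$ is therefore nonzero. It satisfies
\eqref{Ub} and
\[
-\Delta U-\lambda|y|^{-2}U=U\ \text{ in }\cK\setminus\{0\},\qquad
U=0\ \text{ on }\partial\cK\setminus\{0\}.
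\]
For a boundary pole, extend $U$ as an odd function of $y_N$. Then only degrees
$\ell\ge1$ occur below, so in both configurations $\sigma_\ell\ge0$.

Each spherical harmonic component of $|y|^\gamma U$ solves Bessel's equation of
order $\sigma_\ell$. The second bound in \eqref{Ub} excludes the singular solution,
even when $\sigma_\ell=0$. Hence
\[
U(r\omega)=\sum_\ell r^{-\gamma}J_{\sigma_\ell}(r)\,c_\ell(\omega),
\]
with $c_\ell$ a spherical harmonic of degree $\ell$. Recall that
$\sqrt r\,J_\sigma(r)=\sqrt{2/\pi}\cos(r-\frac{\pi\sigma}2-\frac\pi4)+O(1/r)$. The
first bound in \eqref{Ub} and Fatou's lemma give $\sum\|c_\ell\|_{L^2}^2<\infty$.
So the functions $g^\pm=\sum_\ell e^{\mp i\pi\sigma_\ell/2}c_\ell$ belong to
$L^2(\Sp)$, and neither vanishes identically on $S_a$. For $\phi\in L^2(\Sp)$,
\begin{equation}\label{far}
\lim_{R\to\infty}\iint\zeta_R(r)e^{\mp ir}r^{\frac{N-1}2}U(r\omega)\phi(\omega)
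\,d\omega\,dr=\frac{e^{\mp i\pi/4}}{\sqrt{2\pi}}\int g^\pm\phi .
\end{equation}
Indeed, this holds for finite sums of harmonics, and by \eqref{Ub} the functionals
on the left are uniformly bounded on $L^2(\Sp)$.

\emph{Step 2: from the scale $1/\tau_n$ to the scale $\eps$.} Fix
$\phi\in C_c^\infty(S_a)$, drop the index $n$, and put $f=(A-\tau^2)u$. Write
$\|\cdot\|_r$ for the $L^2$ norm on $\Omega\cap\{|x-a|=r\}$. Moving the angular
Laplacian onto $\phi$, we find for small $r$
\[
|p''+\tau^2p|\le C_\phi\big(r^{-2}\|u\|_r+\|f\|_r\big).
\]
The functions $\alpha^\pm=\frac12e^{\mp i\tau r}(p\pm p'/(i\tau))$ satisfy
$|(\alpha^\pm)'|=|p''+\tau^2p|/(2\tau)$. Using \eqref{M} on dyadic intervals and
$\|f\|\le C\tau$, we get
\[
\int_{R/\tau}^{2\eps}|(\alpha^\pm)'|\,dr\le C_\phi(R^{-1}+\eps^{1/2}).
\]
An integration by parts and \eqref{M} give
$\int\zeta_\rho\,\alpha^\pm=Q^\pm_\tau(u;\phi,\rho)+O_\phi(1/(\tau\rho))$. Hence, for
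$R/\tau\le\eps$,
\[
|Q^\pm_\tau(u;\phi,R/\tau)-Q^\pm_\tau(u;\phi,\eps)|\le C_\phi(R^{-1}+\eps^{1/2}).
\]
The rescaled charts tend to the identity. So, as $n\to\infty$,
$Q^\pm_{\tau_n}(u_n;\phi,R/\tau_n)$ tends to the double integral in \eqref{far}.
Take $\phi$ as in the hypothesis and $\eps=1/j$. Let $n$, then $j$, then $R$ tend to
infinity. We obtain $g^\pm=0$ almost everywhere on $S_a\setminus Z^\pm$, so
$|Z^\pm|>0$.

\emph{Step 3.} Suppose that $O=S_a\setminus(Z^+\cup(Z^-)^*)$ is not empty. For almost
every $\omega$ in this open set, $g^+(\omega)=g^-(\omega^*)=0$. We have
$g^-(\omega^*)=\pm g^-(-\omega)$, by oddness in the case of a boundary pole. Also
\[
g^-(-\omega)=\sum_\ell(-1)^\ell e^{i\pi\sigma_\ell/2}c_\ell(\omega)
=\sum_\ell e^{i\pi(\sigma_\ell-\ell)}g^+_\ell(\omega).
\]
Theorem~\ref{anti} gives $g^+=0$, a contradiction.
\end{proof}

\section{Applications to observability and control}

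Let $\Gamma_1\subset\Gamma\setminus P$ be open. For a compact set $K\subset\Gamma_1$
we consider the controlled system
\begin{equation}\label{ctrl}
u_{tt}-\Delta u-Vu=0\ \text{ in }(0,T)\times\Omega,\qquad
u=f\mathbf 1_K\ \text{ on }(0,T)\times\Gamma,
\end{equation}
with solutions defined by transposition \cite{Lions}. Its adjoint is
\begin{equation}\label{adj}
v_{tt}+Av=0,\qquad(v,v_t)|_{t=0}=(v_0,v_1)\in H\times L^2(\Omega).
\end{equation}
We put $\cE(v)=\|v_0\|_H^2+\|v_1\|^2$ and $\Box=\partial_t^2-\Delta$.

\begin{lemma}[Hidden regularity]\label{hid}
For $T>0$ and compact $K\subset\Gamma\setminus P$, the solutions of \eqref{adj}
satisfy $\int_0^T\int_K|\partial_\nu v|^2\le C\cE(v)$.
\end{lemma}

\begin{proof}
Let $\eta$ be smooth, equal to $1$ near $K$ and to $0$ near $P$. By \eqref{H}, the
data of $\eta v$ in $H_0^1\times L^2$ and the source $\Box(\eta v)$ in $L^2$ are
bounded by $C\cE(v)^{1/2}$. Apply the classical trace estimate for the Dirichlet
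wave equation \cite{Lions}.
\end{proof}

\noindent\textbf{Rays.} A \emph{ray} $t\mapsto x(t)\in\overline\Omega$ is the
projection, parametrized by time, of a generalized bicharacteristic of $\Box$
\cite[Section~24.3]{Hor}. Rays do not depend on $V$, and we do not assume that
their initial data determine them. They have unit speed. Apart from isolated
transversal reflections, the velocity is differentiable. Its derivative is zero
except at strictly gliding points, where it is a positive multiple of $-\nu$.
Rays can be reversed, and concatenated according to the law of reflection. On a
compact time interval they form a compact family, for uniform convergence in the
compressed cotangent bundle \cite[Section~24.3]{Hor}.

A ray needs at least some time $s_0>0$ to go from a pole to a pole, the same or
another. Indeed, near $\Gamma$ the tangential velocity is uniformly Lipschitz
along rays. So a ray leaving a boundary pole either moves away tangentially or
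enters $\Omega$ along a segment of definite length.

A ray is \emph{observed} during an open interval if, at some time in that
interval, it is transversally reflected or strictly gliding at a point of
$\Gamma_1$. Thus a ray is unobserved exactly when it is a straight line near each
time at which it lies in $\Gamma_1$. This property passes to limits. The
\emph{geometric control condition} $\mathrm{GCC}(T)$ says that every ray is observed
during $(0,T)$.

For $a\in P$, let $L_a$ be the set of $\omega\in S_a$ such that some ray leaving $a$
at time $0$ with velocity $\omega$ reaches a pole at a time $s\in(0,T)$ and is not
observed during $(0,s)$.

\begin{theorem}[Observability]\label{main}
Let $\Gamma_1\subset\Gamma\setminus P$ be open and let $T>0$. Assume one of the
following.
\begin{itemize}
\item[\rm(A)] $\mathrm{GCC}(T)$ holds, and $|L_a|=0$ for every $a\in P$.
\item[\rm(B)] For some $x_0\in\R^N$, $\Gamma_1=\{x\in\Gamma:(x-x_0)\cdot\nu>0\}$ and
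$T>2\max_{\overline\Omega}|x-x_0|$.
\item[\rm(C)] $\mathrm{GCC}(T_0)$ holds and $T\ge T_0+2T_1$. For every $a\in P$ there
is $\omega\in\overline{S_a}$ such that each ray leaving $a$ at time $0$ with velocity
$\omega$ or $\omega^*$ is observed before time $T_1$ and before it meets a pole again.
\end{itemize}
Then there are a compact set $K\subset\Gamma_1$ and $C>0$ such that every solution of
\eqref{adj} satisfies
\begin{equation}\label{obs}
\|v_0\|_H^2+\|v_1\|_{L^2(\Omega)}^2\le
C\int_0^T\int_K\Big|\frac{\partial v}{\partial\nu}\Big|^2\,d\sigma\,dt .
\end{equation}
\end{theorem}

The proof uses the following known facts on free waves. They go back to
\cite{GL,BG}. In the present form, which does not need uniqueness of rays, they are
proved in \cite{BDLR1,BDLR2}.

\medskip\noindent\textbf{Propagation for free waves.}
\emph{Let $h_n\to0$ and $w_n=e^{-it\sqrt{A_0}}w_n^0$, where $w_n^0$ is bounded in
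$L^2(\Omega)$ and spectrally supported in $\{c\le h_n\sqrt{A_0}\le C\}$, $c>0$. Extend
$w_n$ by zero outside $\Omega$, and suppose that it has a semiclassical measure
$\mu^0$ on $T^*\R^{1+N}$ at the scale $h_n$.}
\begin{itemize}
\item[(F1)] \emph{$\mu^0$ is carried by the characteristic set of $\Box$, at time
frequencies in $[-C,-c]$. Its projection on $\R^{1+N}$ is the weak limit of
$|w_n|^2\,dt\,dx$.}
\item[(F2)] \emph{Its support is a union of maximal generalized bicharacteristics.}
\item[(F3)] \emph{If $h_n\partial_\nu w_n\to0$ in $L^2_{\rm loc}(O)$, with $O$ open in
$\R\times\Gamma$, then the support has no transversal or strictly gliding point above
$O$.}
\end{itemize}
(In (F3), the boundary term in the transport equation for $\mu^0$ vanishes above $O$.
So $\mu^0$ is invariant there under the straight-line flow, while it is carried by
$\R\times\overline\Omega$.)

\begin{proof}[Proof of Theorem~\ref{main}]
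We first show that there are a compact $K\subset\Gamma_1$ and $\delta_0,h_0,C>0$ such
that
\begin{equation}\label{sc}
\|u\|^2\le C\int_{\delta_0}^{T-\delta_0}\int_K|h\,\partial_\nu e^{\pm it\sqrt A}u|^2
\end{equation}
whenever $h\le h_0$ and $u$ is spectrally supported in $\{\frac12\le h\sqrt A\le2\}$.
By complex conjugation it suffices to treat the sign $-$.

If \eqref{sc} fails, there are $h=h_n\to0$ and solutions $v_n=e^{-it\sqrt A}v_n(0)$,
with this spectral support, such that
\[
\|v_n(t)\|=1,\qquad h\,\partial_\nu v_n\to0\ \text{ in }
L^2_{\rm loc}((0,T)\times\Gamma_1).
\]
After extraction, the extensions of $v_n$ by zero have a semiclassical measure $\mu$.
Let $\Sigma$ be its support over $0<t<T$. We define the \emph{diffraction set}
$\cD\subset(0,T)\times P$ as follows: $(t,a)\notin\cD$ if there is an open interval
$J\ni t$ such that
\begin{equation}\label{reg}
h^{-1}\int_J\int_{\Omega_{Mh}}|v_n|^2\to0\qquad\text{for every }M>0 .
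\end{equation}
This set is closed in $(0,T)\times P$.

\medskip\noindent\emph{Step 1: outside $\cD$, the waves are asymptotically free.}
Let $\theta_n=\theta(d/h)$, where $\theta$ is smooth, $\theta=0$ on $[0,1]$ and
$\theta=1$ on $[2,\infty)$. Put $\tilde v_n=\theta_nv_n$. By \eqref{H},
$h\nabla_{t,x}\tilde v_n$ is bounded in $L^\infty(\R;L^2)$. By \eqref{LE},
$\tilde v_n-v_n\to0$ in $L^2_{\rm loc}(\R;L^2)$.

Fix $(t_1,x_1)\in((0,T)\times\overline\Omega)\setminus\cD$. Take a closed ball
$\mathcal B$ centred at $x_1$ that contains no pole except possibly $x_1$. Take a
bounded open interval $J\ni t_1$, satisfying \eqref{reg} if $x_1\in P$. Then
$F_n=\mathbf 1_{\mathcal B}\,\Box\tilde v_n$ satisfies
\[
|F_n|\le Cd^{-2}|v_n|\mathbf 1_{\{d\ge h\}}
+Ch^{-1}|\nabla v_n|\mathbf 1_{\{h\le d\le2h\}} .
\]
Let $z_n$ solve $\Box z_n=F_n$ with Dirichlet condition and zero data at $t_1$. We
claim that
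\begin{equation}\label{zn}
\sup_{t\in J}\|h\nabla_{t,x}z_n(t)\|\to0 .
\end{equation}
If $x_1\notin P$, this is the energy estimate, since $F_n$ is bounded in $L^2$.

Let $x_1=a\in P$. By Duhamel's formula and the dual of \eqref{LE} for $A_0$, a source
$F$ supported in $\Omega_\rho$ contributes at most
$C\rho^{1/2}\|F\|_{L^2(J\times\Omega)}$ to $\sup_J\|\nabla_{t,x}z_n\|$. Hence the part
of $F_n$ in $\{2^kh\le d\le2^{k+1}h\}$, $k\ge1$, contributes to \eqref{zn} at most
\[
C2^{-k}\,(2^kh)^{-1/2}\|v_n\|_{L^2(J\times\Omega_{2^{k+1}h})}.
\]
This is $O(2^{-k})$ by \eqref{LE}, and it tends to $0$ for each $k$ by \eqref{reg}.
So the sum over $k$ tends to $0$. For the part in $\{h\le d\le2h\}$, Caccioppoli's
inequality gives
\[
\int_J\int_{\Omega_{2h}\setminus\Omega_h}|h\nabla v_n|^2
\le C\int_J\int_{\Omega_{3h}}\big(|v_n|^2+|h^2Av_n|\,|v_n|\big)=o(h).
\]
Here we used \eqref{reg}, and \eqref{LE} for the bounded solution $h^2Av_n$. So this
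part contributes $h\cdot h^{1/2}\cdot h^{-2}\cdot o(h^{1/2})=o(1)$, and \eqref{zn} is
proved. Since $hF_n\to0$ in $L^2$ away from $P$, the argument of Lemma~\ref{hid} also
gives $h\partial_\nu z_n\to0$ in $L^2_{\rm loc}(J\times(\Gamma\setminus P))$.

Let $w_n$ be the free Dirichlet wave with the same data as $\tilde v_n$ at $t_1$. By
finite speed of propagation, $\tilde v_n-w_n=z_n$ in a fixed neighbourhood of
$(t_1,x_1)$. Choose $\psi\in C_c^\infty(-\infty,0)$ equal to $1$ on $[-2,-\frac12]$,
and put $w_n'=\psi(hD_t)w_n$, where $D_t=-i\partial_t$. After extraction, $w_n'$ is
a sequence of the kind considered in (F1)--(F3). With $\psi_1(s)=\psi(s)/s$,
\[
w_n'-\tilde v_n=\psi(hD_t)(w_n-\tilde v_n)=\psi_1(hD_t)\,hD_t(w_n-\tilde v_n).
\]
The operators $\psi(hD_t)$ and $\psi_1(hD_t)$ are convolutions in time with Schwartz
kernels at the scale $h$. The functions $hD_t(w_n-\tilde v_n)$ and
$h\partial_\nu(w_n-\tilde v_n)$ are uniformly bounded in $L^2$ on unit time
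intervals, the second on compact subsets of $\Gamma\setminus P$. They tend to $0$
near $(t_1,x_1)$. So, near this point, $w_n'-v_n\to0$ in $L^2$ and
$h\partial_\nu w_n'\to0$ in $L^2_{\rm loc}((0,T)\times\Gamma_1)$.

Thus (F1)--(F3) hold locally for $\mu$ outside $\cD$. Concatenating the local rays,
and using $\|v_n(t)\|=1$, we obtain two facts.
\begin{itemize}
\item[(i)] Through each point of $\Sigma$ not lying above $\cD$ passes an unobserved
ray whose lift lies in $\Sigma$. It continues, in each time direction, until it
reaches $\cD$ or $t\in\{0,T\}$.
\item[(ii)] Every nonempty open subinterval of $(0,T)$ contains the time coordinate
of a point of $\Sigma$ or of $\cD$.
\end{itemize}

\noindent\emph{Step 2: at a point of $\cD$, every direction is present.}
Let $(t_0,a)\in\cD$ and $I=[t_0-\delta,t_0+\delta]\subset(0,T)$. Let $Z^\pm$ be the set
of $\omega\in S_a$ such that, for some $t_1\in I$, $\Sigma$ contains a lift of the
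segment
\[
t\mapsto a+|t-t_1|\,\omega,\qquad \pm(t-t_1)>0\text{ small}.
\]
For $\omega$ in a compact subset of $S_a$, these segments stay in $\Omega\setminus P$
for a uniform time. By (i), each lift is then contained in $\Sigma$ or disjoint from
it. Hence $Z^\pm$ is closed in $S_a$. We claim that $Z^+$ and $Z^-$ satisfy
\eqref{Z}.

Take $\chi\in C_c^\infty(\operatorname{int}I)$ equal to $1$ near $t_0$, and define
$\hat v_n(\tau)$ as in \eqref{intN}. The frequencies outside
$\mathcal T_n=[1/(4h),4/h]$ contribute $O(h^\infty)$ to $\int\|\hat v_n\|^2d\tau$.
Since $(t_0,a)\in\cD$, there are $M,c>0$ such that, along a subsequence,
\begin{equation}\label{core}
\int_{\mathcal T_n}h^{-1}\|\hat v_n(\tau)\|_{L^2(\Omega_{Mh})}^2\,d\tau\ge c .
\end{equation}
Let $\phi\in C_c^\infty(S_a\setminus Z^\pm)$ and let $\eps$ be small. Then
$Q^\pm_\tau(\hat v_n(\tau);\phi,\eps)=\int e^{i\tau s}g_n(s)\,ds$, where
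\[
g_n(s)=\iint\Phi(s,r,\omega)\,v_n(s\pm r,a+r\omega)\,dr\,d\omega,\qquad
\Phi=\chi(s\pm r)\zeta_\eps(r)r^{\frac{N-1}2}\phi(\omega).
\]
On the support of $\Phi$ we have $s\in I$. In the coordinates $(s,r,\omega)$, the lifts
of the segments above are the nonzero multiples of $ds$. So over this support $\Sigma$
does not meet $\{\eta=0\}$, where $\eta$ is dual to $Y=(r,\omega)$.

This implies $g_n\to0$ in $L^2(\R)$. To see it, localize $\omega$ to a chart, and let
$\beta(\eta)$ be a cut-off equal to $1$ near $0$, with small support. The sequence
$\Phi v_n$ has fixed compact support, and $h\nabla(\Phi v_n)$ is bounded in $L^2$.
Its semiclassical measure vanishes on the support of $\beta$, so
$\beta(hD_Y)(\Phi v_n)\to0$ in $L^2$. Now $g_n$ is the integral of $\Phi v_n$ against
a fixed test function of $Y$, and $1-\beta(-hD_Y)$ maps that test function to
$O(h^\infty)$. Hence $g_n\to0$.

Let $\phi$ run through countable dense families, and let $\eps=1/j$ be small. Enumerate
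the resulting amplitudes of $\hat v_n(\tau)$, for both signs, as $Q_{k,n}(\tau)$,
$k\ge1$. By Plancherel's theorem, $\int|Q_{k,n}|^2d\tau\to0$ for each $k$. Choose
$k_n\to\infty$ so slowly that $k_n\sum_{k\le k_n}\int|Q_{k,n}|^2d\tau\to0$. By
\eqref{core} and \eqref{intN}, there are $c'>0$ and, for large $n$,
$\tau_n\in\mathcal T_n$ such that
\[
h^{-1}\|\hat v_n(\tau_n)\|^2_{L^2(\Omega_{Mh})}>
c'\,\cN_{\tau_n}(\hat v_n(\tau_n))^2+k_n\sum_{k\le k_n}|Q_{k,n}(\tau_n)|^2 .
\]
By \eqref{M}, the left-hand side is at most $CM\cN_{\tau_n}(\hat v_n(\tau_n))^2$. So
$u_n=\hat v_n(\tau_n)/\cN_{\tau_n}(\hat v_n(\tau_n))$ satisfies the hypotheses of
Theorem~\ref{diff}, and the claim follows.

Since $\overline{S_a}$ is connected, \eqref{Z} has the following consequence.
\begin{itemize}
\item[(iii)] There are no disjoint closed sets $Y^+,Y^-\subset\overline{S_a}$ with
$|Z^+\setminus Y^+|=|(Z^-)^*\setminus Y^-|=0$.
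\end{itemize}
Indeed, both sets would be nonempty, and their union, being closed and of full
measure, would be $\overline{S_a}$.

\medskip\noindent\emph{Step 3: the contradiction in case \textup{(A)}.}
Suppose that $(t_0,a)\in\cD$. Let $Y(s)$ be the set of $\omega\in\overline{S_a}$ such
that some ray leaving $a$ at time $0$ with velocity $\omega$ is unobserved during
$(0,s)$. By compactness, $Y(s)$ is closed and $Y(s)=\bigcap_{s'<s}Y(s')$.

The sets $Y(T-t_0)$ and $Y(t_0)^*$ are disjoint. Otherwise, reversing one ray and
joining it to the other at $(t_0,a)$ would give a ray unobserved during $(0,T)$. So,
for small $\delta$, the sets $Y^+=Y(T-t_0-\delta)$ and $Y^-=Y(t_0-\delta)^*$ are
disjoint.

If $\omega\in Z^+\setminus L_a$, the forward ray given by (i) cannot end on $\cD$. It
therefore reaches $t=T$, and $\omega\in Y^+$. Reversing time, we get likewise
$(Z^-\setminus L_a)^*\subset Y^-$. This contradicts (iii). Hence $\cD$ is empty. By
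(i) and $\mathrm{GCC}(T)$, $\Sigma$ is empty too, contrary to (ii).

\medskip\noindent\emph{Step 4: the contradiction in case \textup{(C)}.}
Let $E_a\subset\overline{S_a}$ be the set of initial velocities of the rays that leave
$a$ and stay unobserved until time $T_1$, or until they meet a pole again. It is
closed, by compactness and because $s_0>0$. By hypothesis
$E_a\cup E_a^*\ne\overline{S_a}$, so this closed set does not contain $S_a$.

If $(t_0,a)\in\cD$ with $T_1<t_0<T-T_1$, then (i) gives $Z^\pm\subset E_a$ for small
$\delta$. This contradicts \eqref{Z}. So $\cD$ has no point over $(T_1,T-T_1)$. By
(i) and $\mathrm{GCC}(T_0)$, neither has $\Sigma$, contrary to (ii).

\medskip\noindent\emph{Step 5: the contradiction in case \textup{(B)}.}
We use the standard Carleman weight as an escape function (compare \cite{Miller}).
Choose $\beta\in(0,1)$ such that $c_0:=\max_{\overline\Omega}|x-x_0|^2-\beta T^2/4<0$,
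and put
\[
\varphi(t,x)=|x-x_0|^2-\beta(t-T/2)^2 .
\]
Thus $\varphi\le c_0$ for $t\in\{0,T\}$. An unobserved ray is deflected only in the
direction $-\nu$, and only at points where $(x-x_0)\cdot\nu\le0$. Hence
$(x-x_0)\cdot\dot x-t$ is nondecreasing along it. So
$\varphi(t,x(t))-(1-\beta)t^2$ is convex.

Suppose that $\cD$ meets $\{\varphi>c_0\}$. Then $\varphi$ attains its maximum
$\varphi_0>c_0$ on $\cD$ at a point $(t_0,a)$. Decrease $s_0$ so that
$2s_0\le\min(t_0,T-t_0)$, take $\delta\le s_0$, and put
\[
l(\omega)=2(a-x_0)\cdot\omega-2\beta(t_0-T/2).
\]
Let $\omega\in Z^+$. The ray given by (i) leaves $a$ at a time $t_1\in I$. After a time
$s\ge s_0$ it reaches $\cD$ or $t=T$, where $\varphi\le\varphi_0$. By convexity,
\[
\varphi_0\ge\varphi(t_1,a)+s\big(l(\omega)-2\delta\big)+(1-\beta)s^2
\ge\varphi_0-C\delta+s\,l(\omega)+(1-\beta)s^2 .
\]
For small $\delta$ this gives $l(\omega)\le-c_1$, where $c_1=(1-\beta)s_0/2$.

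If $\omega^*\in Z^-$, the ray arrives at $a$ with velocity $-\omega^*$. The same
argument backwards in time gives $l(-\omega^*)\ge c_1$. For an interior pole,
$-\omega^*=\omega$. For a boundary pole,
$-\omega^*=\omega+2|\omega\cdot\nu(a)|\,\nu(a)$, and $(a-x_0)\cdot\nu(a)\le0$ because
$a\notin\Gamma_1$. In both cases $l(\omega)\ge l(-\omega^*)\ge c_1$. The closed sets
$Y^+=\{l\le-c_1\}$ and $Y^-=\{l\ge c_1\}$ now contradict (iii).

So $\cD$ does not meet $\{\varphi>c_0\}$. Suppose that $\Sigma$ has a point above this
set. Along the ray given by (i), the convex function $\varphi$ is nondecreasing in one
of the two time directions. In that direction the ray can reach neither $\cD$ nor
$t\in\{0,T\}$, which is absurd. Since $c_0<0$, the set $\{\varphi>c_0\}$ contains
$J\times\overline\Omega$ for an open interval $J\ni T/2$. This contradicts (ii).

The estimate \eqref{sc} is now proved in all three cases. We may enlarge $K$ so that
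it has nonempty interior in $\Gamma$.

\medskip\noindent\emph{Step 6: all frequencies.}
This step follows \cite{Leb,BLR}. Let $\psi\in C_c^\infty(\frac12,2)$ be real, with
$\sum_{k\in\mathbb Z}\psi(2^{-k}s)^2=1$ for $s>0$. Let $T'\in[T-\delta_0/2,T]$. Suppose
first that the data of $v$ are spectrally supported in $\{\sqrt A\ge2^{k_0}\}$. Apply
\eqref{sc} to the solutions $\psi(\pm2^{-k}D_t)v$, with $h=2^{-k}$, and sum:
\[
\cE(v)\le C\sum_{\pm}\sum_{k\ge k_0}
\|\psi(\pm2^{-k}D_t)\partial_\nu v\|^2_{L^2((\delta_0,T-\delta_0)\times K)} .
\]
Split $\partial_\nu v$ into its restriction to $0<t<T'$ and a remainder. By
Plancherel's theorem, the first part contributes at most
$C\|\partial_\nu v\|^2_{L^2((0,T')\times K)}$. By the decay of the convolution kernels
and Lemma~\ref{hid}, which is uniform in time for such $v$, the remainder contributes
at most $C\sum_{k\ge k_0}2^{-2k}\cE(v)$. This is absorbed if $k_0$ is large. Using
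Lemma~\ref{hid} for the low modes, we obtain for every solution
\begin{equation}\label{weak}
\cE(v)\le C\|\partial_\nu v\|^2_{L^2((0,T')\times K)}+C\cE(\Pi v),
\end{equation}
where $\Pi$ is a spectral projector of finite rank.

By \eqref{weak}, the space $\mathcal I(T')$ of solutions with $\partial_\nu v=0$ on
$(0,T')\times K$ has finite dimension. It is nonincreasing in $T'$, so
$\mathcal I(T')=\mathcal I(T'')$ for some $T'<T''\le T$. This space is then invariant
under time translations. If it is not $\{0\}$, it contains a nonzero solution
$e^{\varsigma t}e(x)$, where $e$ is an eigenfunction of $A$ with zero Cauchy data on
$K$. Elliptic unique continuation in the connected set $\Omega\setminus P$ gives $e=0$,
a contradiction. Hence $\mathcal I(T)=\{0\}$. The usual compactness argument then
removes the last term of \eqref{weak} for $T'=T$, and gives \eqref{obs}.
\end{proof}

\begin{remark}[One pole at the centre]
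Take $P=\{0\}$ and $x_0=0$ in (B). Since $x\cdot\nu\ge c>0$ on $K$, \eqref{obs} implies
$\cE(v)\le C\int_0^T\int_{\Gamma_0}(x\cdot\nu)|\partial_\nu v|^2$ for $T>2R_\Omega$.
This is the inequality of \cite{C1,C2}, for every shape of $\Gamma$ at the origin. The
endpoint $T=2R_\Omega$ and the dimension $N=1$ are not considered here.
\end{remark}

\begin{remark}[Convex domains]\label{convex}
Let $\Omega$ be convex with positive principal curvatures, and let $P\subset\Gamma$. If
$\Gamma$ is analytic, then $|L_a|=0$ for all $T$ and $\Gamma_1$, so $\mathrm{GCC}(T)$
alone implies \eqref{obs}. Indeed, the $k$-th reflection point $x_k(\omega)$ of the ray
issued from $a$ is analytic on the connected set $S_a$. As $\omega$ becomes tangent,
the first $k$ chords become short and almost parallel. So $x_k(\omega)\to a$ while
$x_k(\omega)\ne a$. Hence $x_k$ is not constant, and $x_k^{-1}(P)$ is a null set.

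If $\Gamma$ is only smooth, $N=2$ and $P=\{a\}$, then the two gliding rays issued from
$a$ cross $\Gamma_1$ before returning to $a$. So, by (C), $\mathrm{GCC}(T_0)$ implies
\eqref{obs} with $T=T_0+2|\Gamma|$, where $|\Gamma|$ is the perimeter.
\end{remark}

\begin{remark}[Sharpness]
Assume that $\Gamma$ has no contact of infinite order with its tangent lines, so that
rays depend continuously on their data. If a ray avoids $K$ during $[0,T]$, then so do
the nearby rays. Almost all of these have only transversal reflections and miss $P$.
A Gaussian beam \cite{Ral} along one of them is supported where $V$ is smooth, and it
violates \eqref{obs}. For the analytic domains of Remark~\ref{convex}, every contact of
a ray with $\Gamma$ is transversal or strictly gliding. So there the infimum of the
times for which the conclusion of Theorem~\ref{main} holds is exactly the geometric
control time of the Laplacian.
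\end{remark}

By the Hilbert Uniqueness Method \cite{Lions}, Lemma~\ref{hid} and Theorem~\ref{main}
give the following.

\begin{theorem}[Controllability]
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}, and let $K$ be as in
Theorem~\ref{main}. Given any initial state and any target in $L^2(\Omega)\times H'$,
there is $f\in L^2((0,T)\times K)$ such that the solution $(u,u_t)$ of \eqref{ctrl}
goes from the first to the second in time $T$.
\end{theorem}

\noindent\textbf{Schr\"odinger equation.} We finally consider
\begin{equation}\label{schr}
iu_t-\Delta u-Vu=0\ \text{ in }\Omega,\qquad u=f\mathbf 1_K\ \text{ on }\Gamma .
\end{equation}

\begin{theorem}[Controllability]
Assume that \textup{(A)}, \textup{(B)} or \textup{(C)} holds for some $T$. Then there is
a compact set $K\subset\Gamma_1$ such that \eqref{schr} is exactly controllable in $H'$,
in every positive time, with controls in $L^2$.
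\end{theorem}

\begin{proof}
Apply Lemma~\ref{hid} and Theorem~\ref{main} with $V-\kappa$ in place of $V$. The
operator $A+\kappa$ is strictly positive and has compact resolvent. For such an
operator, an observation that is admissible and exactly observable for the wave
equation has the same properties for the Schr\"odinger equation in
$D((A+\kappa)^{1/2})=H$, in every positive time \cite[Section~6.7]{TW}. The shift by
$\kappa$ only multiplies solutions by a phase. Duality concludes the proof.
\end{proof}

\end{document}
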